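# Optimal Bounds for Complexity and Avoidance

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *mass problem* is a set $P\subseteq\mathbb N^{\mathbb N}$, viewed as the task of producing one of its members. We write $P\le_w Q$ if each member of $Q$ computes a member of $P$, and $P\le_s Q$ if a single Turing functional does this. We compare two hierarchies of mass problems indexed by *order functions*, that is, recursive nondecreasing unbounded functions. With $\mathrm{KP}$ denoting prefix-free complexity, the first consists of the classes

$$\mathrm{COMPLEX}(f)=\{X\in\{0,1\}^{\mathbb N}\mid \mathrm{KP}(X\upharpoonright n)\ge f(n)-O(1)\}.$$

For the second, call a partial recursive $\psi$ *linearly universal* if every partial recursive $\theta$ has the form $\theta(z)\simeq\psi(a_0z+a_1)$. Put

$$\mathrm{Avoid}^\psi(p)=\{X\in\mathbb N^{\mathbb N}\mid X(m)<p(m)\text{ and }X(m)\not\simeq\psi(m)\text{ for all }m\}.$$

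Simpson's class $\mathrm{LUA}(p)$ [15] is the union of these sets over all linearly universal $\psi$. It is a version of the class of $p$-bounded diagonally nonrecursive (DNR) functions which does not depend on a numbering.

We call $p$ *fast-growing* if $\sum_m1/p(m)<\infty$, and *slow-growing* otherwise. We call $f$ *sub-identical* if $n-f(n)\to\infty$, and *convex* if $f(n+1)\le f(n)+1$ for all $n$.

Kjos-Hanssen, Merkle & Stephan [12] showed that complex sequences and recursively bounded DNR functions compute one another. Jananthan made this quantitative.

**Theorem** [10, Chapter III]. *Every sub-identical $f$ admits a fast-growing $p$ with $\mathrm{LUA}(p)\le_s\mathrm{COMPLEX}(f)$. Every fast-growing $q$ admits a sub-identical $g$ with $\mathrm{COMPLEX}(g)\le_s\mathrm{LUA}(q)$.*

Both halves come with explicit sufficient bounds. The function $g$ obtained there is at most $\log n+O(1)$, and for $q(m)=2^m$ it gives $(1/2-\epsilon)\log n$.

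Necessary conditions are scarcer. For the first half, the case of the class $\mathrm{MLR}=\mathrm{COMPLEX}(\lambda n.n)$ of Martin-Löf random sequences is known: $\mathrm{LUA}(p)\le_w\mathrm{MLR}$ exactly when $p$ is fast-growing. This dichotomy is due to Bienvenu & Porter [4], Greenberg, Miller, and Slaman; see [15].

For the second half, Greenberg & Miller [8] showed that DNR functions with very slow bounds compute sequences of effective dimension $1$. The closest recent work is that of Liu [13]. He shows that the bound $m^{1-\epsilon}$ yields dimension at least $\epsilon$, while the bound $m^{1+\epsilon}$ does not yield positive dimension.

We give a necessary and sufficient condition for the first half, valid for all order functions. For the second half we find the optimal rate for every fast-growing $q$ such that $\log q(m)/\log m$ is eventually nondecreasing. This rate can be much larger than $\log n$.

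### 1.1 Summary of Sections

**Section 2.** For an order function with $f(n)\le n$, let

$$f^*(n)=\max_{k\ge0}\,(f(n+k)-k)$$

be its least convex majorant. It need not be recursive.

**Theorem 2.1.** *Let $f$ and $p$ be order functions with $f(n)\le n$. Then $\mathrm{LUA}(p)\le_w\mathrm{COMPLEX}(f)$ if and only if at least one of the following holds:*

1. $\sum_m2^{-f^*(\lfloor\log p(m)\rfloor)}<\infty$;
2. *$p$ is fast-growing and $0'\le_Tf^*$.*

*If $f$ is convex, then weak and strong reducibility are both equivalent to $\sum_m2^{-f(\lfloor\log p(m)\rfloor)}<\infty$.*

Corollary 2.7 deduces answers to the questions left open in [10, §III.3].

**Sections 3 and 4.** The optimal rate in the other direction is described as follows.

**Definition.** A *profile* of $q$ is a nondecreasing $R\colon[0,\infty)\to(0,\infty)$ such that

$$\log q(m)=(1+o(1))\,2^{R(\log m)}\log m.$$

A *$\xi$-chain* is a finite, possibly empty, sequence of reals $\xi_1,\dots,\xi_r\ge0$ such that

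$$\xi_j+R(\xi_1+\dots+\xi_j)\le\xi_{j+1}\quad(1\le j\le r),\qquad\text{where }\xi_{r+1}=\xi.$$

Let $F(\xi)=F_R(\xi)$ be the supremum of the sums of the $\xi$-chains.

If $q$ is fast-growing and $\log q(m)/\log m$ is eventually nondecreasing, then this ratio has a limit in $(1,\infty]$, so $q$ has a profile.

**Theorems 3.1 and 4.1.** *Let $q$ and $g$ be order functions, let $q$ have profile $R$, and let $0<\epsilon<1$.*

- *If $g(n)\le(1-\epsilon)F((1-\epsilon)\log n)$ for almost all $n$, then $\mathrm{COMPLEX}(g)\le_w\mathrm{LUA}(q)$.*
- *If $g(n)\ge(1+\epsilon)F((1+\epsilon)\log n)$ for infinitely many $n$, then $\mathrm{COMPLEX}(g)\not\le_w\mathrm{LUA}(q)$.*

The following thresholds result, each sharp up to a factor $1+o(1)$ (Corollary 4.6).

| $q(m)$ | rate from [10] | optimal rate |
|---|---|---|
| $m^a$, $a>1$ | $\log n$ | $(\log n)^2/(2\log a)$ |
| $2^{m^\alpha}$, $\alpha>0$ | $\frac1{1+\alpha}\log n$ | $\frac{\sqrt{1+4/\alpha}-1}{2}\log n$ |
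| $2^m$ | $\frac12\log n$ | $\frac{\sqrt5-1}2\log n$ |

Bounds very close to the slow-growing ones, such as $m(\log m)^2$, have no profile. For these we extract complexity of order $n^{1/4}$ (Theorem 3.6), but we do not determine the optimal rate.

### 1.2 Conventions and Notation

Logarithms have base $2$, $\log^+=\max(\log,0)$, and $[k]=\{0,\dots,k-1\}$. Order functions take values in $\mathbb N$, formulas are rounded where necessary, and $p,q\ge2$. We write $[\![S]\!]$ for the open set generated by $S$, and $\mu$ for the uniform measure on the space under discussion.

The normalization $f(n)\le n$ loses nothing. If $f(n)-n$ is bounded above, replace $f(n)$ by $\min(f(n),n)$. Otherwise there is a recursive sequence $n_k$ with $f(n_k)\ge n_k+k$. Since $\mathrm{KP}(X\upharpoonright n_k)\le n_k+O(\log k)$, the class $\mathrm{COMPLEX}(f)$ is then empty.

We use three standard facts [5].

- **(F1)** If the sets $S_e$ are uniformly r.e. and $\sum_{\tau\in S_e}2^{-f(|\tau|)}=O(4^{-e})$, then each $X\in\mathrm{COMPLEX}(f)$ lies in only finitely many $[\![S_e]\!]$. Indeed, the Kraft–Chaitin theorem gives $\mathrm{KP}(\tau)\le f(|\tau|)-e+O(1)$ for $\tau\in S_e$.
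- **(F2)** (Arslanov's criterion.) If $J$ has r.e. degree, $0'\not\le_TJ$, and $\gamma\le_TJ$ is total, then $\varphi_e(e){\downarrow}=\gamma(e)$ for some $e$.
- **(F3)** $0'$ computes members of $\mathrm{MLR}$ and of every $\mathrm{LUA}(p)$.

## 2. Extracting Avoidance from Complexity

This section proves Theorem 2.1. Put

$$\ell_m=\lfloor\log p(m)\rfloor,\qquad h(n)=2^{-f^*(n)},\qquad\Delta(n)=n-f(n),$$

$$\Delta^*(n)=n-f^*(n)=\min_{n'\ge n}\Delta(n').$$

Then $h$ is nonincreasing, $h(0)=1$, and $2^nh(n)$ is nondecreasing. The function $f^*$ has r.e. degree. The series in the theorem is $\sum_mh(\ell_m)$.

### 2.1 The Reductions

The next proof uses a device familiar from difference randomness [6]: wait for a number to enter $0'$, and then act on the finite part of an r.e. set seen so far.

**Lemma 2.2.** *If $\sum_mh(\ell_m)<\infty$, then $\mathrm{LUA}(p)\le_w\mathrm{COMPLEX}(f)$. The reduction is strong if $f$ is convex.*

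*Proof.* Fix a linearly universal $\psi$ and an integer $C$ bounding the sum. Given $X$, let $Y_X(m)<p(m)$ be the number with binary digits $X\upharpoonright\ell_m$. Define

$$U_e=\{X\mid\exists t\ \ Y_X(4^e(t+1))=\psi(t)\}.$$

The partial function $4^e(t+1)\mapsto\psi(t)$ is linearly universal. So $Y_X\in\mathrm{LUA}(p)$ as soon as $X$ lies outside some $U_e$.

The set $U_e$ is a union of at most one cylinder of length $\ell_{4^e(t+1)}$ for each $t$. By monotonicity, $\sum_th(\ell_{4^e(t+1)})\le C4^{-e}$. If $f$ is convex, then $f^*=f$ and (F1) finishes the proof.

In general, a cylinder of length $\ell$ splits into cylinders of some length $n\ge\ell$ with total weight $2^{n-\ell}2^{-f(n)}=h(\ell)$. Therefore, if $e$ enters $0'$ at stage $s$, we can search for a finite $S_e$ with

$$U_e[s]\subseteq[\![S_e]\!]\quad\text{and}\quad\sum_{\tau\in S_e}2^{-f(|\tau|)}\le C4^{-e}.$$

If $e\notin0'$, let $S_e=\emptyset$.

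Suppose $X\in\mathrm{COMPLEX}(f)$ lies in every $U_e$. Then $X$ computes stages $s(e)$ with $X\in U_e[s(e)]$. By (F1), only finitely many $e$ enter $0'$ after stage $s(e)$. Thus $0'\le_TX$, and (F3) applies. ∎

**Lemma 2.3.** *Every $X\in\mathrm{COMPLEX}(f)\setminus\mathrm{MLR}$ computes $f^*$.*

*Proof.* Let $V_k$ be uniformly r.e. prefix-free sets with $\mu([\![V_k]\!])\le8^{-k}$ and $X\in\bigcap_k[\![V_k]\!]$. For each $\tau\in V_k$, search for $n\ge|\tau|$ with $\Delta(n)\le k$. If one is found, put all extensions of $\tau$ of length $n$ into $S_k$. The weight of $S_k$ in the sense of (F1) is at most $2^k8^{-k}$, so $X\notin[\![S_k]\!]$ for large $k$.

For such $k$, the oracle $X$ finds its initial segment $\tau\in V_k$, and $\Delta(n)>k$ for every $n\ge|\tau|$. These bounds reduce the minimum defining $\Delta^*$ to a finite one. ∎

### 2.2 Covers and Random Guesses

For the converse we use optimal covers, which Miller [14] introduced to prove non-extraction results and Hudelson [9] applied to general convex $f$. The additional ingredient is Lemma 2.5.

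Define

$$\mathrm{wt}(S)=\sum_{\tau\in S}h(|\tau|),\qquad H(A)=\inf\{\mathrm{wt}(S)\mid A\subseteq[\![S]\!]\}.$$

Note that $\mu([\![S]\!])\le\mathrm{wt}(S)$. For clopen $A$, call $\tau$ *saturated* if $H(A\cap[\![\tau]\!])=h(|\tau|)$, and let $\widehat A$ be the union of the saturated cylinders. This operation is monotone. For open $U$, let $\widehat U$ be the union of the $\widehat A$ over all clopen $A\subseteq U$.

**Lemma 2.4.** *Let $A$ be clopen and $U$ open.*

(a) *If $A\setminus[\![S]\!]$ is null, then $H(A)\le\mathrm{wt}(S)$.*

(b) *$A\subseteq\widehat A$ and $H(\widehat A)=H(A)$. The rational number $H(A)$ is uniformly $f^*$-recursive.*

(c) *$\widehat U=[\![S]\!]$ for some $S$ with $\mathrm{wt}(S)\le1$.*

*Proof.* Suppose $[\![\tau]\!]\setminus[\![S]\!]$ is null. Since $2^nh(n)$ is nondecreasing, either $S$ contains a prefix of $\tau$, or the extensions of $\tau$ in $S$ have total weight at least $h(|\tau|)$. In the latter case they can be replaced by $\tau$. This proves (a), and also $H([\![\tau]\!])=h(|\tau|)$.

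Next,

$$H(A\cap[\![\tau]\!])=\min\{h(|\tau|),\ H(A\cap[\![\tau0]\!])+H(A\cap[\![\tau1]\!])\}.$$

Every sufficiently long cylinder is contained in $A$ or disjoint from it. So this recursion computes $H(A)$, and shows that it equals the weight of the set of minimal saturated strings. This proves (b).

For (c), let $S$ consist of the minimal strings among those saturated for some clopen subset of $U$. Any finitely many of them are minimal saturated strings for a single clopen $A$. Their weight is therefore at most $H(A)\le1$. ∎

**Lemma 2.5.** *Let $P$ be a Borel set with $\mu(P)>0$, and suppose $\sum_{m\in D}h(\ell_m)=\infty$. For $m\in D$ and $v<p(m)$, let $U_{m,v}$ be open sets such that $P\setminus\bigcup_v\widehat U_{m,v}$ is null. Then there are a finite $D_0\subseteq D$, values $v_m<p(m)$, and a clopen $A\subseteq\bigcup_{m\in D_0}U_{m,v_m}$ with $H(A)>\mu(P)/13$.*

*Proof.* Put $w_m=h(\ell_m)/4$, and choose $D_0$ with $\frac12\le\sum_{m\in D_0}w_m\le1$.

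For each $m\in D_0$, partition $P$, up to a null set, into $2p(m)$ possibly empty pieces, each of measure at most $1/p(m)$ and each contained in some $\widehat U_{m,v}$. To do this, first partition according to $v$ and then subdivide. Choose one piece $E_m\subseteq\widehat U_{m,v_m}$ uniformly at random, independently for different $m$. Define measures

$$\nu_m(Z)=2p(m)w_m\,\mu(Z\cap E_m).$$

Then $\mathbb E\,\nu_m(Z)=w_m\mu(Z\cap P)$. The total mass of $\nu_m$ is at most $h(\ell_m)$, and its density is at most $2^{\ell_m}h(\ell_m)$. Using the first bound when $|\tau|\le\ell_m$ and the second otherwise, we get

$$\nu_m([\![\tau]\!])\le h(|\tau|)\quad\text{for all }\tau.\tag{1}$$

Let $G_m$ be the set of $X$ such that $\sum_{m'\ne m}\nu_{m'}([\![X\upharpoonright n]\!])\le2\cdot2^{-n}$ for all $n$. Summing over the minimal cylinders where this fails shows that the complement of $G_m$ has measure at most half the mass of $\sum_{m'\neq m}\nu_{m'}$. Hence $\mathbb E\,\mu(P\cap G_m)\ge\mu(P)/2$.

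Define $\nu(Z)=\sum_m\nu_m(Z\cap G_m)$. Since $G_m$ is independent of $E_m$, the expected mass of $\nu$ is

$$\sum_mw_m\,\mathbb E\,\mu(P\cap G_m)\ge\mu(P)/4.$$

Fix an outcome with at least this mass.

If $\nu([\![\tau]\!])>0$, then $[\![\tau]\!]$ meets some $G_m$. By (1),

$$\nu([\![\tau]\!])\le\nu_m([\![\tau]\!])+2\cdot2^{-|\tau|}\le3h(|\tau|).$$

Thus $\nu(\widehat A)\le3H(\widehat A)=3H(A)$ for every clopen $A$. Finally, $\nu$ is concentrated on $\widehat U$, where $U=\bigcup_mU_{m,v_m}$. Letting $A$ increase to $U$ gives $\sup H(A)\ge\mu(P)/12$. ∎

**Lemma 2.6.** *If $0'\not\le_Tf^*$ and $\sum_mh(\ell_m)=\infty$, then some $X\in\mathrm{COMPLEX}(f)$ computes no member of $\mathrm{LUA}(p)$.*

*Proof.* A *condition* is a set $P=\{0,1\}^{\mathbb N}\setminus[\![S]\!]$ with $\mathrm{wt}(S)<\infty$ and $\mu(P)>0$. The set $\{\tau\mid\mathrm{KP}(\tau)<f(|\tau|)\}$ has weight at most $1/2$, so it defines a condition contained in $\mathrm{COMPLEX}(f)$.

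Fix a condition $P$ defined by $S$, a functional $\Phi$, and a linearly universal $\psi$. It suffices to find a condition inside $P$ on which $\Phi^X\notin\mathrm{Avoid}^\psi(p)$. We can then treat all pairs $(\Phi,\psi)$ in turn and apply compactness.

Choose $n$ so that the strings in $S$ of length at least $n$ have total weight less than $\mu(P)/100$. Write $S_\sigma$ for the set of extensions of $\sigma$ in $S$. By averaging, some $\sigma$ of length $n$ with $\mu(P\cap[\![\sigma]\!])>0$ satisfies $\mathrm{wt}(S_\sigma)<2^{-n}/100$. Then

$$P_0=P\cap[\![\sigma]\!]=[\![\sigma]\!]\setminus[\![S_\sigma]\!]$$

is a condition of measure at least $0.99\cdot2^{-n}$.

Let $U_{m,v}=\{X\in[\![\sigma]\!]\mid\Phi^X(m){\downarrow}=v\}$. Suppose that $P_0\setminus\bigcup_{v<p(m)}\widehat U_{m,v}$ has positive measure for some $m$. By Lemma 2.4(c) it is a condition, and on it $\Phi^X(m)$ is undefined or at least $p(m)$. So we may assume that all these sets are null.

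Let $\theta(2^e(2t+1))$ be entry $t$ of the finite sequence coded by $\varphi_e(e)$, when that entry exists. Write $\theta(z)\simeq\psi(a_0z+a_1)$. As $\theta$ is nonconstant, $a_0\ge1$. Put $m(e,t)=a_02^e(2t+1)+a_1$.

For each $e$, monotonicity gives $\sum_th(\ell_{m(e,t)})=\infty$. By Lemma 2.5 there are a finite sequence $v_0,\dots,v_T$ and a clopen set

$$A_e\subseteq\bigcup_{t\le T}U_{m(e,t),v_t}\quad\text{with}\quad H(A_e)>2^{-n}/20.$$

The oracle $f^*$ finds such objects by search. Let $\gamma(e)$ code the sequence found. By (F2), $\gamma(e)=\varphi_e(e)$ for some $e$. For this $e$, we have $\psi(m(e,t))=v_t$ for $t\le T$, so $\Phi^X$ agrees with $\psi$ somewhere whenever $X\in A_e$.

Since $H(A_e)>\mathrm{wt}(S_\sigma)$, Lemma 2.4(a) shows that $A_e\cap P_0$ has positive measure. It is the required condition. ∎

*Proof of Theorem 2.1.* Alternative 1 is sufficient by Lemma 2.2. In particular, $\mathrm{LUA}(p)\le_w\mathrm{MLR}$ for fast-growing $p$. With Lemma 2.3 and (F3), this shows that alternative 2 is sufficient.

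Suppose both fail. If $0'\not\le_Tf^*$, apply Lemma 2.6. Otherwise $p$ is slow-growing, and we apply Lemma 2.6 to the identity function, using $\mathrm{MLR}\subseteq\mathrm{COMPLEX}(f)$.

If $f$ is convex, then $f^*=f$ is recursive. So alternative 2 is impossible, and Lemma 2.2 gives a strong reduction under alternative 1. ∎

**Example.** For rational $0<\delta\le1$, we have $\mathrm{LUA}(p)\le_w\mathrm{COMPLEX}(\lambda n.\delta n)$ exactly when $\sum_mp(m)^{-\delta}<\infty$.

### 2.3 Complexity Above a Given Avoidance Class

In the next result, the "if" direction of (a) is due to Jananthan [10, §III.3]. He asked whether every fast-growing $p$ has a sub-identical $g$ with $\mathrm{LUA}(p)\le_w\mathrm{COMPLEX}(g)$, and whether one can also require $\mathrm{COMPLEX}(g)<_w\mathrm{MLR}$. The answers are yes and no, respectively.

**Corollary 2.7.** *Let $p$ be fast-growing, let $\alpha=\sum_m1/p(m)$, and let $f$ range over the sub-identical order functions.*

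(a) *$\mathrm{LUA}(p)\le_w\mathrm{COMPLEX}(f)$ for some convex $f$ if and only if $\alpha$ is recursive.*

(b) *$\mathrm{LUA}(p)\le_w\mathrm{COMPLEX}(f)<_w\mathrm{MLR}$ for some $f$ if and only if $0'\not\le_T\alpha$.*

(c) *There is an $f$ with $\mathrm{COMPLEX}(f)\equiv_w\mathrm{MLR}$.*

Part (c) contrasts with the theorem of Bienvenu & Downey [3] that $\mathrm{COMPLEX}(f)\ne\mathrm{MLR}$ for every sub-identical $f$.

*Proof.* Alternative 1 of Theorem 2.1 is equivalent to

$$\sum_m2^{\Delta^*(\ell_m)}/p(m)<\infty.\tag{2}$$

If (2) holds, the tail of $\sum1/p$ from $m$ onward is $O(2^{-\Delta^*(\ell_m)})$. Hence (2) implies $\alpha\le_Tf^*$.

We next construct an $f$ satisfying (2) with $f^*\equiv_T\alpha$. Put $\alpha_n=\sum_{\ell_m<n}1/p(m)$. Let $k(n)$ be the least $k$ such that $k=n$ or $\lfloor4^k\alpha_{n+1}\rfloor\ne\lfloor4^k\alpha_n\rfloor$. Define

$$f(n)=\max\bigl(\lfloor n/2\rfloor,\ \max_{i\le n}(i-k(i))\bigr).$$

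The sequence $\lfloor4^k\alpha_n\rfloor$ stabilizes at $\lceil4^k\alpha\rceil-1$. So $k(n)$, and hence $\Delta(n)$, tends to infinity with an $\alpha$-recursive modulus. Thus $f$ is sub-identical and $f^*\le_T\alpha$.

If $\Delta^*(\ell)>K$, then $k(n)>K$ for all $n\ge\ell$, so $\alpha-\alpha_\ell\le4^{-K}$. The terms of (2) with $\Delta^*(\ell_m)=K+1$ therefore sum to at most $2^{K+1}4^{-K}$, and (2) holds.

For (a), necessity follows from Theorem 2.1 and the first paragraph. For sufficiency, the function $f^*$ just constructed is recursive, convex and sub-identical.

For (c), take a fast-growing $p'$ whose reciprocal sum has degree $\mathbf 0'$. One exists because every nonrecursive left-r.e. real in $(0,1)$ is such a sum [10, §II.3]. The construction gives $f^*\equiv_T0'$, and Lemma 2.3 and (F3) give (c).

For (b), suppose $0'\not\le_T\alpha$, and take the $f$ constructed for $p$. Both alternatives of Theorem 2.1 fail for $f$ and $p'$. Since $\mathrm{LUA}(p')\le_w\mathrm{MLR}$, we get $\mathrm{COMPLEX}(f)<_w\mathrm{MLR}$. Conversely, if $0'\le_T\alpha$, either alternative forces $0'\le_Tf^*$. Then $\mathrm{COMPLEX}(f)\equiv_w\mathrm{MLR}$ by Lemma 2.3. ∎

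## 3. Extracting Complexity from Avoidance

**Theorem 3.1.** *Let $q$ have profile $R$, and let $0<\epsilon<1$. If $g$ is an order function with $g(n)\le(1-\epsilon)F((1-\epsilon)\log n)$ for almost all $n$, then $\mathrm{COMPLEX}(g)\le_w\mathrm{LUA}(q)$.*

We deduce this from a statement about colorings of finite products. First we record the growth of $F$.

**Lemma 3.2.** *Put $\rho=R(0)$.*

(a) *$F$ is nondecreasing and unbounded, and $F(\xi)\le\xi^2/\rho$. A chain with sum $b\ge1$ has $O(\sqrt b)$ terms. Every $b$ with $0<b<F(\xi)$ is the sum of a $\xi$-chain.*

(b) *If $R(t)\to\log a<\infty$, then $F(\xi)\sim\xi^2/(2\log a)$.*

(c) *If $R(t)\sim\alpha t$ with $\alpha>0$, then $F(\xi)\sim\beta\xi$, where $\beta>0$ satisfies $\alpha\beta(1+\beta)=1$.*

*Proof.* (a) Consecutive terms of a chain differ by at least $\rho$, which gives both bounds. The single term $b$ is a $(b+R(b))$-chain. Deleting or decreasing the first term preserves a chain, as does increasing $\xi$.

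(b) The progression $0,\log a,2\log a,\dots$ gives the lower bound. For $1<a'<a$, choose $t_0$ with $R(t_0)\ge\log a'$. Apart from an initial part with sum less than $t_0$, the terms of any chain are at least $\log a'$ apart. This gives the upper bound.

(c) Fix $0<\beta'<\beta$ and $r$, and put $\zeta=1+1/\beta'$. The numbers $\xi_j=\xi\zeta^{j-r-1}$ have partial sums at most $(1+\beta')\xi_j$ and gaps $\xi_j/\beta'$. They therefore form a $\xi$-chain for large $\xi$, with sum $\beta'(1-\zeta^{-r})\xi$. So $\liminf F(\xi)/\xi\ge\beta$.

A $\xi$-chain with sum $b$ satisfies $0\le\xi_r\le\xi-R(b)$ and $b\le\xi_r+F(\xi_r)$. Hence $L=\limsup F(\xi)/\xi$ is finite and satisfies $L\le(1+L)(1-\alpha L)$. This says $L\le\beta$. ∎

### 3.1 Reduction to Finite Colorings

Consider a product $\Omega=\prod_{i\in I}\Sigma_i$ of finite sets of size at least $2$. A *slalom of width $w$* is a sequence $c=(c_i)$ of sets of size at most $w$. A total or partial assignment $x$ *hits* $c$ if $x(i)\in c_i$ for some $i$, and *misses* $c$ otherwise.

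A subset of $\Omega$ is *$w$-covered* if all its members hit a single slalom of width $w$. A coloring of $\Omega$ is *$B$-resilient* if every union of fewer than $B$ color classes is $1$-covered.

For $b\ge1$, put

$$\Omega_b=\prod_{i<2^{b^3}}[q(b^3(i+1))].$$

Let $N(b)$ be the least $n$ for which there is a $2^b$-resilient coloring $\Omega_b\to\{0,1\}^n$. An injective coloring is $2^b$-resilient, since each point can be given its own coordinate. So $N(b)$ exists, and both it and a witnessing coloring $\chi_b$ can be found by finite search. Also $N(b)\ge b$, because $\Omega_b$ is not $1$-covered.

**Lemma 3.3.** *Every $X\in\mathrm{LUA}(q)$ computes a sequence of strings $y_b\in\{0,1\}^{N(b)}$ with $\mathrm{KP}(y_b)\ge b$ for almost all $b$.*

*Proof.* Fix a recursive injective coding with recursive range such that $\langle e,b,i\rangle\le C_eb^2(i+1)$, where $C_e$ is recursive in $e$. For instance, append to the binary expansion of $i+1$ a reversed self-delimiting code for $(e,b)$.

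Define $\theta(\langle e,b,i\rangle)$ as follows. Wait for $e$ to enter $0'$, say at stage $s$. Fewer than $2^b$ strings $y$ have $\mathrm{KP}_s(y)<b$. Find the first slalom of singletons covering their $\chi_b$-classes, and output its value at $i$.

Let $X\in\mathrm{Avoid}^\psi(q)$, where $\psi(a_0z+a_1)\simeq\theta(z)$. For $b\ge a_0C_e+a_1$, the sequence

$$x_{e,b}(i)=X(a_0\langle e,b,i\rangle+a_1)$$

belongs to $\Omega_b$. Put $y_{e,b}=\chi_b(x_{e,b})$. If some $e$ has $\mathrm{KP}(y_{e,b})\ge b$ for all these $b$, we are done.

Otherwise, for each $e$ the oracle $X$ finds $b$ and $s$ with $\mathrm{KP}_s(y_{e,b})<b$. Then $e$ cannot enter $0'$ after stage $s$. If it did, $x_{e,b}$ would hit the chosen slalom, and $X$ would agree with $\psi$ somewhere. Thus $0'\le_TX$. Since $N(b)\ge b$, suitable strings $y_b$ exist, and $0'$ finds them. ∎

### 3.2 Constructing Resilient Colorings

Our colorings read their input in rounds. The answers so far determine, through a random table, which coordinates are read next.

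**Lemma 3.4.** *Let $I_1,\dots,I_r$ be disjoint sets of coordinates of $\Omega$, with $|I_j|=M_j$ and $\Sigma_i\subseteq[k_j]$ for $i\in I_j$. For positive integers $d_j,s_j$, put*

$$B_j=s_1\cdots s_j,\qquad n_j=\sum_{l\le j}d_l\log k_l,\qquad B_0=1,\quad n_0=d_0=0.$$

*Then $\Omega$ has a $B_r$-resilient coloring with at most $2^{n_r}$ colors in each of the following cases.*

(a) *For all $j$: $d_j\ge2s_j$ and $\frac12d_j\log\frac{M_j}{4B_j}>n_{j-1}$.*

(b) *For all $j$: $M_j=M\ge2B_r$, $k_j=k$, and $d_j\log\frac M{B_r}\ge d_{j-1}\log k+(s_j+3)\log M$.*

*Proof.* Form a tree with a single root in $V_0$ and levels $V_j=V_{j-1}\times[k_j]^{d_j}$. To each $u\in V_{j-1}$ assign a tuple $\Gamma(u)\in I_j^{d_j}$, uniformly and independently. For $T\subseteq V_{j-1}$, let $\Gamma(T)$ be the set of coordinates occurring in the tuples of its members.

A point $x\in\Omega$ determines a path by $u_j=(u_{j-1},x\circ\Gamma(u_{j-1}))$. Color $x$ by the leaf $u_r$. Each nonempty class is the cylinder given by the partial assignment read along its path. It is covered by a slalom of width $1$ exactly when that assignment hits the slalom.

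Let $S$ be a minimal set of leaves whose classes have a union that is not $1$-covered. Let $T_j$ be its set of ancestors in $V_j$. We must arrange that $|S|\ge B_r$ for every such $S$. We claim that

$$|\Gamma(T_{j-1})|\le|T_j|\qquad(1\le j\le r).\tag{3}$$

The argument is that of Tarsi's lemma on minimal unsatisfiable formulas [1].

Join each node of $T_j$ to the coordinates in its parent's tuple. If (3) fails, choose a minimal $U\subseteq\Gamma(T_{j-1})$ whose neighborhood $W\subseteq T_j$ has $|W|<|U|$. The set $W$ is nonempty. By Hall's theorem, $U$ with one element removed can be matched into $W$, and this matching exhausts $W$.

By the minimality of $S$, some slalom of width $1$ covers the classes of those leaves of $S$ that have no ancestor in $W$. Their assignments do not involve $U$. Redefine the slalom on $U$ to agree with each node of $W$ at its matched coordinate. It now covers all classes of $S$, a contradiction. This proves (3).

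(a) Put $t=B_{j-1}$, so that $B_j\le d_jt/2$. The probability that some $T\subseteq V_{j-1}$ of size $t$ has $|\Gamma(T)|<B_j$ is at most

$$2^{n_{j-1}t}\Bigl(\frac{4M_j}{B_j}\Bigr)^{B_j}\Bigl(\frac{B_j}{M_j}\Bigr)^{d_jt}\le\Bigl(2^{n_{j-1}}\Bigl(\frac{4B_j}{M_j}\Bigr)^{d_j/2}\Bigr)^t<1.$$

Choose each level of $\Gamma$ so that there is no such $T$. Then (3) gives $|T_j|\ge B_j$ by induction.

(b) Write $B=B_r$. If $|S|<B$, then the sizes $t_j=|T_j|$ lie in $[1,B]$, and $t_J<s_Jt_{J-1}$ for some $J$.

Fix such $J$ and $t_0=1,t_1,\dots,t_J$. Consider subtrees with levels $T_0,\dots,T_{J-1}$ of these sizes such that $|\Gamma(T_{j-1})|\le t_j$ for all $j\le J$. Their expected number is at most

$$
\begin{aligned}
\prod_{j=1}^{J-1}(Mk^{d_j})^{t_j}\prod_{j=1}^JM^{t_j}\Bigl(\frac BM\Bigr)^{d_jt_{j-1}}
&\le M^{t_J}\prod_{j=1}^J\Bigl(M^2k^{d_{j-1}}\Bigl(\frac BM\Bigr)^{d_j}\Bigr)^{t_{j-1}}\\
&\le M^{t_J}\prod_{j=1}^JM^{-(s_j+1)t_{j-1}}\ \le\ M^{-J}.
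\end{aligned}
$$

Summing over $J$ and the sizes gives at most $\sum_{J=1}^r(B/M)^J<1$. So some $\Gamma$ admits no such subtree. For this $\Gamma$, (3) forces $|S|\ge B$. ∎

We apply the lemma to $\Omega_b$ with $r\le b$ and $M_1\le\dots\le M_r\le2^{400b^2}$. For large $b$, the $I_j$ can be taken to be consecutive intervals starting at $0$, with $k_j=q(b^4M_j)$.

**Proposition 3.5.** *Let $q$ have profile $R$, and let $0<\epsilon<1$. For all sufficiently large $b$ and all $\xi$, if $F(\xi)>(1+\epsilon)b$, then $\log N(b)\le(1+\epsilon)\xi$.*

*Proof.* Lemma 3.2(a) gives $\xi\ge\sqrt{\rho b}$, so $\log b=o(\xi)$.

*Case 1: $R$ is unbounded.* Take a $\xi$-chain with sum $(1+\epsilon)b$ and partial sums $b_j$. Discard the terms with $b_j<\epsilon b/2$. Renumber the rest as $\xi_1,\dots,\xi_r$, keeping their original partial sums as $b_1,\dots,b_r$. Then $r=O(\sqrt b)$, and also $r\le\xi/R(\epsilon b/2)=o(\xi)$.

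With $C=100/\epsilon$ and $B_0=1$, set

$$B_j=2^{\lfloor b_j-\epsilon b/2\rfloor},\qquad s_j=B_j/B_{j-1},\qquad M_j=\lfloor2^{b_j}/b^4\rfloor,\qquad d_j=\lceil C^j2^{\xi_j}\rceil.$$

We have $s_j\le2^{\xi_j+1}\le d_j/2$. For large $b$,

$$B_r\ge2^b,\qquad\log\frac{M_j}{4B_j}\ge\frac{\epsilon b}3,\qquad\log k_j\le4b\,2^{R(b_j)}.$$

The chain inequality gives $d_j\log k_j\le8bC^j2^{\xi_{j+1}}$, and therefore $n_j\le16bC^j2^{\xi_{j+1}}$. In particular,

$$n_{j-1}\le16bd_j/C<\epsilon bd_j/6.$$

Lemma 3.4(a) applies and yields $\log N(b)\le\xi+r\log C+O(\log b)=\xi+o(\xi)$.

*Case 2: $R(t)\to\log a<\infty$.* Fix $\zeta>a$, and let $r$ be least with $\frac12r(r+1)\log\zeta\ge b$. Set

$$s_j=\lceil\zeta^j\rceil,\qquad d_j=\lceil C\zeta^j\rceil,\qquad M=2^{b^2}.$$

For large $b$, we have $b\le\log B_r\le2b$ and $\log k=(a+o(1))b^2$. The hypothesis of Lemma 3.4(b) then follows from

$$(1-2/b)\,d_j\ge(a+o(1))\,d_{j-1}+s_j+3.$$

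This holds for all $j$ if $C$ is a large enough constant, depending on $a$ and $\zeta$, and $b$ is large. Hence $\log N(b)\le\sqrt{2b\log\zeta}+O(\log b)$.

By Lemma 3.2(b), $\xi\ge(1-o(1))\sqrt{2b\log a}$. Taking $\zeta$ close to $a$ completes the proof. ∎

*Proof of Theorem 3.1.* Given $X\in\mathrm{LUA}(q)$, let $Y=y_1y_2\cdots$ be the concatenation of the strings from Lemma 3.3.

For large $n$, Proposition 3.5 with $\xi=(1-\epsilon)\log n$ gives $N(b)\le n^{1-\epsilon^2}$ for all $b\le g(n)$. Also $g(n)=O((\log n)^2)$. So the last complete block $y_b$ in $Y\upharpoonright n$ has $b\ge g(n)$. This block is a recursive function of $Y\upharpoonright n$, whence $\mathrm{KP}(Y\upharpoonright n)\ge g(n)-O(1)$. ∎

**Theorem 3.6.** *There is a constant $c>0$ such that $\mathrm{COMPLEX}(\lambda n.\,cn^{1/4})\le_w\mathrm{LUA}(q)$ whenever $q(m)\le m2^{\sqrt{\log m}}$ for almost all $m$.*

*Proof.* In Lemma 3.4(b), take $r=b$, $s_j=2$, $d_j=6j$ and $\log M=400b^2$. For large $b$, we have $\log k\le400b^2+21b$. The required inequality

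$$6j(400b^2-b)\ge6(j-1)(400b^2+21b)+5\cdot400b^2$$

holds because $400b^2\ge132jb$. Thus $N(b)=O(b^4)$, with an absolute constant for large $b$. Concatenate $y_1,y_2,y_4,y_8,\dots$ and argue as in the preceding proof. ∎

## 4. Limits on Extracting Complexity

**Theorem 4.1.** *Let $q$ have profile $R$, and let $0<\epsilon<1$. Suppose that the order function $g$ satisfies $g(n)\ge(1+\epsilon)F((1+\epsilon)\log n)$ for infinitely many $n$. Then for every partial function $\psi$, recursive or not, some $X\in\mathrm{Avoid}^\psi(q)$ computes no member of $\mathrm{COMPLEX}(g)$.*

Its finite counterpart is the following.

**Proposition 4.2.** *Let $q$ have profile $R$. For all $w\ge1$ and $\epsilon>0$ there is $i_0$ such that the following holds for all sufficiently large $b$. Suppose that $(1+\epsilon)F((1+\epsilon)\log n)\le b$, that $I\subseteq[i_0,\infty)$ is finite, and that $|\Sigma_i|\ge q(i)/2$ for $i\in I$. Then every coloring of $\prod_{i\in I}\Sigma_i$ with at most $2^n$ colors has a family of at most $2^b$ classes whose union is not $w$-covered.*

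### 4.1 Sampling Color Classes

Fix a finite product $\Omega=\prod_{i\in I}\Sigma_i$ with $I\subseteq[1,\infty)$, and put $q_i=|\Sigma_i|$. The first lemma is a density-increment decomposition of the kind used for lifting theorems [7] and sunflowers [2].

**Lemma 4.3.** *Let $A\subseteq\Omega$ be colored with at most $2^n$ colors, and let $\delta$ and $\eta_i$ $(i\in I)$ be positive. Apart from a set of measure less than $\delta$, the set $A$ can be partitioned into nonempty monochromatic pieces $Q$. Each piece has a partial assignment $\kappa_Q$, its core, such that:*

- *every point of $Q$ extends $\kappa_Q$;*
- *$\mu(x(i)=v\mid x\in Q)\le\eta_i$ for all $i\notin\operatorname{dom}\kappa_Q$ and all $v$;*
- *$\sum_{i\in\operatorname{dom}\kappa_Q}\log^+(\eta_iq_i)\le n+\log(1/\delta)$.*

*Proof.* Put $\eta_i'=\max(\eta_i,1/q_i)$. While the remaining set has measure at least $\delta$, take one of its color classes $A'$ with $\mu(A')\ge\delta2^{-n}$. Choose a maximal partial assignment $\kappa$ such that $Q=\{x\in A'\mid\kappa\subseteq x\}$ satisfies

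$$\mu(Q)\ge\mu(A')\prod_{i\in\operatorname{dom}\kappa}\eta_i'.$$

The empty assignment qualifies, so $\kappa$ exists.

For $i\notin\operatorname{dom}\kappa$, maximality makes every value have conditional probability less than $\eta_i'$. Some value has probability at least $1/q_i$, so $\eta_i'=\eta_i$. The last property follows from $\mu(Q)\le\prod_{i\in\operatorname{dom}\kappa}1/q_i$. Remove $Q$ and repeat. ∎

**Lemma 4.4.** *Suppose each of $L$ independent random variables is either blank or takes a value in a finite set, each value having probability at most $\eta$. The expected largest multiplicity of a value is at most $2\eta L+\log(1+L)$.*

*Proof.* Let $Z_v$ be the multiplicity of $v$, with mean $m_v\le\eta L$. Then $\mathbb E\,2^{Z_v}\le\exp(m_v)\le1+m_v\exp(\eta L)$. Therefore

$$\mathbb E\,2^{\max_vZ_v}\le1+\sum_v(\mathbb E\,2^{Z_v}-1)\le(1+L)\exp(\eta L).$$

Apply Jensen's inequality. ∎

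We now iterate the decomposition, each time recoloring a point by the positions of the large coordinates in its core. Positions take fewer bits to describe than the values at those positions, so the number of colors falls. This reverses the rounds of Lemma 3.4.

**Lemma 4.5.** *Let $b>8w$ and $\delta=b^{-2}$, and suppose $\sum_{i\in I}1/q_i\le1/(8w)$. For $0\le j\le r$, let reals $n_j,M_j\ge1$ and positive numbers $\eta_i^j$ $(i\in I)$ be given. Put*

$$\mathcal P_j=\Bigl\{P\subseteq I\cap[M_j,\infty)\Bigm|\sum_{i\in P}\log^+(\eta_i^jq_i)\le n_j+2\log b\Bigr\}.$$

*Assume:*

1. $\sum_{i\in I}\eta_i^0<1/w$;
2. *for $j<r$, $|\mathcal P_j|\le2^{n_{j+1}}$, and $\sum_{i<M_j\text{ or }i\in P}\eta_i^{j+1}\le\delta$ for every $P\in\mathcal P_j$;*
3. $\mathcal P_r=\{\emptyset\}$;
4. *$B=\max_{0\le j\le r}M_jn_1\cdots n_j$ satisfies $(2b^4)^{r+1}B\le2^b$.*

*Then every coloring of $\Omega$ with at most $2^{n_0}$ colors has a family of at most $2^b$ classes whose union is not $w$-covered.*

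*Proof.* Start with $A_0=\Omega$ and the given coloring. Apply Lemma 4.3 to $A_j$ with thresholds $\eta^j$. Call the resulting pieces *$j$-pieces*, and let $A_{j+1}$ be their union. Color the points of each $j$-piece $Q$ by

$$\operatorname{dom}\kappa_Q\cap[M_j,\infty)\in\mathcal P_j.$$

By assumption 2, this can be continued through $j=r$. Assumption 4 gives $r+1\le b$, so $\mu(A_{r+1})\ge1/2$. Since $\mathcal P_j$ is closed under subsets, its members have size at most $n_{j+1}$ when $j<r$.

Define the *load* of a list of pieces $Q_1,\dots,Q_L$, with repetitions allowed, to be

$$\sum_{i\in I}\max_v\frac{|\{l\mid\kappa_{Q_l}(i)=v\}|}L.$$

The fraction of entries whose cores hit a given slalom of width $w$ is at most $w$ times the load.

For $j=r,\dots,0$ we construct a list of $L_j$ many $j$-pieces, where

$$L_r=\Bigl\lceil\frac{b^4B}{n_1\cdots n_r}\Bigr\rceil,\qquad t_j=\lceil b^4n_{j+1}\rceil,\qquad L_j=t_jL_{j+1}.$$

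We have $b^4M_j\le L_j\le2^b$, and consequently

$$\frac{M_j\log(1+L_j)}{L_j}\le\delta,\qquad\frac{n_{j+1}\log(1+t_j)}{t_j}\le\delta.\tag{4}$$

First sample $L_r$ independent uniform points of $A_{r+1}$, and list their $r$-pieces. By assumption 3, the cores involve only coordinates below $M_r$. At coordinate $i$, each value has probability at most $2/q_i$. By Lemma 4.4 and (4), the expected load is at most $1/(2w)+\delta$. Fix a list meeting this bound.

Now suppose the list of $(j+1)$-pieces has been fixed. From each entry $Q$, sample $t_j$ independent uniform points, and list the $j$-pieces containing them. The piece $Q$ has a single color $P\in\mathcal P_j$. So the new cores arising from $Q$ have domains inside $[0,M_j)\cup P$. Split their contributions to the load into three parts.

- *Coordinates in $\operatorname{dom}\kappa_Q$.* Here the new cores agree with $\kappa_Q$ wherever they are defined. These contributions total at most the old load.
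- *Other coordinates below $M_j$.* For each such $i$, apply Lemma 4.4 to all $L_j$ samples together. Treat a sample as blank if $i$ lies in the core of the entry it came from.
- *Other coordinates in $P$.* For each such $i$, apply Lemma 4.4 to the $t_j$ samples from $Q$. Then average over the entries $Q$.

In the last two parts each value has probability at most $\eta_i^{j+1}$. By assumption 2 and (4), their expected total is at most $4\delta$. Fix a list whose load exceeds the old one by at most $4\delta$.

The final list has at most $2^b$ entries, and its load is at most $1/(2w)+4(r+1)\delta<1/w$. Given any slalom of width $w$, some entry $Q$ therefore has a core missing it. A uniform point of $Q$ hits the slalom with probability at most $w\sum_i\eta_i^0<1$. So the union of the listed $0$-pieces is not $w$-covered, and each of them lies in one original color class. ∎

*Proof of Proposition 4.2.* We may take $n$ maximal subject to the hypothesis. Then $b=O((\log n)^2)$ by Lemma 3.2(a). Put $u=b^{3/4}$ and $\delta=b^{-2}$.

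In each case below we fix an exponent $s>1$, depending only on $R$ and $\epsilon$. Choose $i_0\ge1$ such that

$$\sum_{i\ge i_0}\frac2{q(i)}\le\frac1{8w}\qquad\text{and}\qquad\sum_{i\ge i_0}i^{-s}\le\frac12.$$

For every $A\ge0$ we then have

$$\Bigl|\Bigl\{P\subseteq I\Bigm|s\sum_{i\in P}\log i\le A\Bigr\}\Bigr|\le2^A\prod_{i\in I}(1+i^{-s})\le2^{A+1}.\tag{5}$$

We verify the assumptions of Lemma 4.5 with $n_0=n$.

*Case 1: $R$ is unbounded.* Take $s=2$ and $\eta_i^j=\delta i^{-2}$. The conditions on sums of thresholds hold.

Put $\xi_0=(1+\epsilon)\log n$ and $b_0=b/(1+\epsilon/2)$, so that $b_0>F(\xi_0)$. Define

$$\xi_{j+1}=\xi_j-R(b_j),\qquad b_{j+1}=b_j-\xi_{j+1},$$

stopping at the first $r'$ with $\xi_{r'+1}<0$. All of $b_0,\dots,b_{r'}$ are positive. Indeed, if $b_{j+1}\le0<b_j$, then $b_j,\xi_j,\dots,\xi_1$ is a $\xi_0$-chain with sum $b_0$, which is impossible. Since $\xi_1+\dots+\xi_{r'}<b$ and the gaps are at least $\rho$, we have $r'=O(\sqrt b)$.

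Set $M_j=2^{b_j+u}$, $n_j=2^{\xi_j/(1+\epsilon)}$ and $R_j=R(b_j+u)$. Note that $R_j\ge R(u)\to\infty$. Hence, for large $b$,

$$\log(\eta_i^jq_i)\ge2^{R_j-1}\log i\quad(i\ge M_j),\qquad n_{j+1}\ge2^{4-R_j}n_j.$$

If $n_j\ge2\log b$, then every $P\in\mathcal P_j$ satisfies

$$2\sum_{i\in P}\log i\le2^{3-R_j}n_j\le n_{j+1}/2.$$

If moreover $\mathcal P_j\ne\{\emptyset\}$, this forces $n_{j+1}\ge4u\ge2\log b$, and (5) gives $|\mathcal P_j|\le2^{n_{j+1}}$.

Since $n_0\ge2\log b$ and $n_{r'+1}<1$, there is a first $r\le r'$ with $\mathcal P_r=\{\emptyset\}$. Finally,

$$\log B\le u+\max_{j\le r}(b_j+\xi_1+\dots+\xi_j)=u+b_0.$$

As $(r+1)\log(2b^4)=o(b)$, assumption 4 holds.

*Case 2: $R(t)\to\log a<\infty$.* By Lemma 3.2(b), we can fix $\zeta\in(1,a)$ so close to $a$ that, for large $b$,

$$\frac{(\log n)^2}{2\log\zeta}\le\frac b{1+\epsilon/2}.$$

In particular $\log n=o(u)$. Fix $s>1$ with $s\zeta<a$, and let every $M_j$ equal $2^u$. Put

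$$\eta_i^j=\begin{cases}\delta i^{-s}&\text{if }j=0\text{ or }i<2^u,\\ \delta/n^2&\text{otherwise.}\end{cases}$$

Uniformly for $i\ge2^u$, we have

$$\log(\eta_i^0q_i)\ge(a-s-o(1))\log i,\qquad\log(\eta_i^jq_i)\ge(a-o(1))\log i\quad(j\ge1).$$

Set $n_1=2sn/(a-s)$, and $n_{j+1}=n_j/\zeta$ for $j\ge1$. Whenever $n_j\ge u$, every $P\in\mathcal P_j$ satisfies

$$s\sum_{i\in P}\log i\le n_{j+1}-1.$$

Then $|\mathcal P_j|\le2^{n_{j+1}}$ by (5), and $n_{j+1}\ge u$ unless $\mathcal P_j=\{\emptyset\}$.

Since $n_0\ge u$, there is a first $r$ with $\mathcal P_r=\{\emptyset\}$, and $r=O(\log n)=O(\sqrt b)$. Every $P\in\mathcal P_j$ has size $O(n)$, so the conditions on sums of thresholds hold. Finally,

$$\log B\le u+\frac{(\log n)^2}{2\log\zeta}+O(\log n),$$

which gives assumption 4. ∎

### 4.2 Forcing with Slaloms

The construction follows the outline of bushy tree forcing [11], with covering by a slalom as the notion of smallness.

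*Proof of Theorem 4.1.* By decreasing $\epsilon$, we may assume it is rational. All oracles and oracle strings below are $q$-bounded.

A *condition* is a pair $(\sigma,c)$, where $c$ is a slalom on $[|\sigma|,\infty)$ of some finite width $w$ with $2w\le q(|\sigma|)$. The slalom need not be recursive. The condition represents the nonempty compact set of all $X\supset\sigma$ that miss $c$. Start with the empty string and the slalom of width $1$ given by $\psi$.

Fix a condition $(\sigma,c)$ of width $w$, a functional $\Phi$, and $k\in\mathbb N$. We find a stronger condition forcing either that $\Phi^X\notin\{0,1\}^{\mathbb N}$ or that $\mathrm{KP}(\Phi^X\upharpoonright n)<g(n)-k$ for some $n$. Meeting these countably many requirements proves the theorem.

Lengthen $\sigma$, missing $c$, until $|\sigma|$ exceeds the $i_0$ of Proposition 4.2 for $w$ and $\epsilon/4$. Let $L(n)$ be the least $L>|\sigma|$ with $q(L)\ge2(2^n+1)w$.

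Say that a string $\tau\supset\sigma$ of length $L(n)$ *supports* $y\in\{0,1\}^n$ if

$$\{X\supset\tau\mid\Phi^X\supseteq y\}$$

is not covered by any slalom of width $w$ on $[L(n),\infty)$. Such a slalom covers a cylinder exactly when the defining string hits it. The space of these slaloms is compact, so failure of covering is witnessed by finitely many cylinders. Hence support is an r.e. relation.

*Case 1: for some $n$, some $\tau\supset\sigma$ of length $L(n)$ misses $c$ and supports no $y\in\{0,1\}^n$.* Take the union of the tail of $c$ with one covering slalom for each $y$. This has width at most $(2^n+1)w$. Together with $\tau$, it is a condition forcing $\Phi^X\notin\{0,1\}^{\mathbb N}$.

*Case 2: otherwise.* For each $b$, let $n(b)$ be the least $n\ge1$ with $g(n)\ge(1+\epsilon/2)b$. Search for a set $Y_b\subseteq\{0,1\}^{n(b)}$ of size at most $2^b$ with this property: every slalom of width $w$ on $[|\sigma|,L(n(b)))$ is missed by some $\tau$ that supports a member of $Y_b$.

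The search is effective and does not refer to $c$. If it halts and $b$ is large, then each $y\in Y_b$ satisfies

$$\mathrm{KP}(y)\le b+2\log b+O(1)<g(n(b))-k.\tag{6}$$

It halts for arbitrarily large $b$. To see this, take a large $n$ with $g(n)\ge(1+\epsilon)F((1+\epsilon)\log n)$, and put $b=\lfloor g(n)/(1+\epsilon/2)\rfloor$. Then $n(b)\le n$ and

$$b\ge(1+\epsilon/4)\,F\bigl((1+\epsilon/4)\log n(b)\bigr).$$

Identify the extensions of $\sigma$ of length $L(n(b))$ that miss $c$ with the product of the sets $[q(i)]\setminus c_i$. Color each extension by a string of length $n(b)$ that it supports. Proposition 4.2 supplies a suitable $Y_b$.

Fix a large $b$ for which the search halts. Some $\tau$ missing $c$ supports some $y\in Y_b$. By the definition of support, there is $X\supset\tau$ that misses all of $c$ and has $\Phi^X\supseteq y$. Take as the new stem an initial segment of $X$ extending $\tau$ and containing the use of this computation. By (6), the requirement is met. ∎

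**Corollary 4.6.** *Let $g$ and $q$ be order functions.*

(a) *Suppose $q(m)=m^{a+o(1)}$ with $a>1$. Then $\mathrm{COMPLEX}(g)\le_w\mathrm{LUA}(q)$ holds if*

$$\limsup_n\frac{g(n)}{(\log n)^2}<\frac1{2\log a},$$

*and fails if the reverse strict inequality holds.*

(b) *Suppose $\log q(m)\sim m^\alpha$ with $\alpha>0$. Then $\mathrm{COMPLEX}(g)\le_w\mathrm{LUA}(q)$ holds if*

$$\limsup_n\frac{g(n)}{\log n}<\frac{\sqrt{1+4/\alpha}-1}2,$$

*and fails if the reverse strict inequality holds.*

*Proof.* Use the profiles $R(t)=\log a$ and, for large $t$, $R(t)=\alpha t-\log t$. Apply Lemma 3.2 and Theorems 3.1 and 4.1. ∎

**Example.** For rational $\gamma>0$, the class $\mathrm{COMPLEX}(\lambda n.\gamma\log n)$ lies strictly below $\mathrm{LUA}(\lambda m.2^m)$ when $\gamma<(\sqrt5-1)/2$, and strictly above it when $\gamma>1$. For $(\sqrt5-1)/2<\gamma\le1$, the two classes are weakly incomparable.

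## 5. Open Questions

Theorems 3.1 and 4.1 do not determine the optimal rate for fast-growing bounds without a profile. These include bounds for which $\log q(m)/\log m$ oscillates or tends to $1$.

**Question 5.1.** Is the exponent $1/4$ in Theorem 3.6 optimal? More generally, is there a fast-growing $q$ with $\mathrm{COMPLEX}(\lambda n.n^\gamma)\le_w\mathrm{LUA}(q)$ for some $\gamma>1/4$?

The reductions of Section 3 are weak, whereas those of [10] at the lower rates are strong. Lemma 3.3 uses both the coefficients $a_0,a_1$ and a nonuniform case distinction.

**Question 5.2.** Which thresholds in Corollary 4.6 remain valid for strong reducibility?
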